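\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\mN}{\mathcal N}
\newcommand{\mR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\Large\textbf{Periodic solutions of the forced Kirchhoff string\\
for every frequency}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the undamped Kirchhoff string, driven by a periodic force of
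frequency $\om$ and amplitude $\e$, has small periodic solutions of the same
period for every $\om>0$ and every sufficiently small $\e$, locally uniformly
in $\om$. No set of parameters is excluded. The same holds for radial forces on
a ball of any dimension. Earlier results required $(\om,\e)$ to lie in a Cantor
set. The solutions form a family with the cardinality of the continuum, and for
regular forces they can be taken in $H^s$ for any prescribed $s<2$.
\end{abstract}

\section{\large Introduction}

This paper concerns time-periodic solutions of
\begin{equation}\label{K0}
u_{tt}-\Delta u\Big(1+\int_\Omega|\nabla u|^2\,dx\Big)=\e g(x,\om t),
\qquad u|_{\partial\Omega}=0,
\end{equation}
where $g$ is $2\pi$-periodic in its second argument. For $\Omega=(0,\pi)$ this
is Kirchhoff's model \cite{K} of a string with fixed ends whose tension grows
with its elongation. The study of the Cauchy problem goes back to Bernstein
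\cite{Be}. For local well-posedness in $H^{3/2}\times H^{1/2}$ see \cite{AP}.

Periodic solutions of \eqref{K0} were first constructed by Baldi \cite{Ba}, on
smooth bounded domains and on tori of any dimension, by a Nash--Moser method.
His solutions are classical, of order $\e$ and locally unique. They exist when
$(\om,\e)$ belongs to a Cantor set of asymptotically full measure. Later work
treated quasi-periodic forces: see Montalto \cite{Mo} for the circle, Corsi and
Montalto \cite{CM} for $\T^d$, and Chen, Geng and Zhou \cite{CGZ}, with the
references given there, for KAM tori of equations containing a Fourier
multiplier. All these theorems discard a set of resonant parameters, as is
usual in small divisor problems for wave equations \cite{CW}. To our knowledge,
it was not known whether solutions exist for the discarded parameters, apart
from forces with finitely many spatial modes, for which \eqref{K0} reduces to
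an ODE.

\medskip

We show that for the string the Cantor set can be removed. Given
$0<\om_1<\om_2$, problem \eqref{K0} has small solutions of period $2\pi/\om$
for \emph{all} $(\om,\e)$ in a rectangle $[\om_1,\om_2]\times[-\e_0,\e_0]$
(Theorem \ref{thm:string}). Rational and Liouville frequencies are included.
The proof also covers radial forces on a ball of $\R^d$ (Theorem
\ref{thm:ball}). Our solutions are less regular than those of \cite{Ba}, and
general domains in dimension $d\ge2$ are not covered. Remarks \ref{rem:g} to
\ref{rem:scope} make the comparison precise.

\medskip

There are two difficulties. The first is that some modes have arbitrarily
small divisors, and we have no parameter with which to avoid them. We do not
invert the linearised operator on these modes. A single mode makes the tension
oscillate at twice its own frequency, and this produces a positive quartic term
in the action. The term confines the amplitude of a nearly resonant mode, which
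can therefore be found by minimisation.

The second difficulty is that the set of nearly resonant modes depends on the
mean propagation speed, hence on the unknown solution. We therefore prescribe
the mean speed. The Lagrange multiplier of this constraint appears as an
additional tension, which we call the \emph{defect}. We start with a positive
defect and cancel it step by step. At each step we excite further nearly
resonant modes of higher frequency, whose real tension replaces most of the
defect.

The minimisers may be degenerate and may jump from one step to the next.
However, the defect is the derivative of the minimum value with respect to the
mean speed, and that value is semiconcave. This allows us to choose nested
intervals of speeds on which the defect is under control. Thus a Cantor set is
still present, but it is a set of speeds, which we are free to choose.

\medskip

Several ingredients are borrowed. The change of time is Liouville's, and it is
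used for this equation in \cite{Ba,Mo}. The quartic term is the resonant term
of the normal form of Baldi and Haus \cite{BH}. The use of the monotone
derivative of a critical value goes back to Struwe \cite{St}, and Berti and
Bolle \cite{BB} used it in a small divisor problem. Removing a defect by adding
faster and faster oscillations is the principle of Nash's construction
\cite{Na}. The nested intervals are chosen as in Schmidt's game \cite{Sc}.

\section{\large Functional setting and main results}

After a rescaling of time we look for $2\pi$-periodic solutions of
\begin{equation}\label{K}
\om^2u_{tt}-\Delta u\Big(1+\int_\Omega|\nabla u|^2\,dx\Big)=\e g(x,t).
\end{equation}
Let $\varphi_j$, $j\ge1$, be orthonormal Dirichlet eigenfunctions,
$-\Delta\varphi_j=\lm_j^2\varphi_j$. For $s\in\R$ let $V_s$ be the space of the
series $u=\sum u_j\varphi_j$ with $\|u\|_s^2:=\sum\lm_j^{2s}u_j^2<\infty$. Put
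$\T=\R/2\pi\Z$. We fix an exponent $p\in[5/3,2)$ and assume that
\begin{equation}\label{g}
g=\sum_{j\ge1}g_j(t)\varphi_j(x),\qquad
\sup_j\ j^{3(p-1)/2}\,\|g_j\|_{C^4(\T)}<\infty .
\end{equation}

\subsection{\normalsize Case of the string}

Here $\Omega=(0,\pi)$, $\varphi_j=\sqrt{2/\pi}\,\sin jx$ and $\lm_j=j$.

\begin{theorem}\label{thm:string}
\emph{(Case of the string).} Assume \eqref{g} and let $0<\om_1<\om_2$. There
are positive constants $\eta_0,\alpha,C$ with the following property. For every
\[
\om\in[\om_1,\om_2],\qquad 0<\eta\le\eta_0,\qquad |\e|\le\eta^\alpha,
\]
equation \eqref{K} has a family of solutions, with the cardinality of the
continuum, such that
\[
u\in C(\T,V_s)\cap C^1(\T,V_{s-1})\cap C^2(\T,V_{s-2})\quad\forall s<p,
\qquad \max_t\big(\|u\|_1+\|u_t\|_0\big)\le C\eta .
\]
Their mean speeds $\frac1{2\pi}\int_0^{2\pi}(1+\|u\|_1^2)^{1/2}\,dt$ are
pairwise distinct.
\end{theorem}

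In particular, for every $\om\in[\om_1,\om_2]$ and $0<|\e|\le\eta_0^\alpha$
there are solutions of size $O(|\e|^{1/\alpha})$.

\begin{remark}\label{rem:g}
(The force). For $p=5/3$, condition \eqref{g} reads $\|g_j\|_{C^4}=O(1/j)$. It
holds for every smooth $g$, with no condition at the ends of the string, for
instance for the uniform load $g=\cos t$. If $g\in C^4(\T,V_{3/2})$, then every
$p$ is allowed. For $d=1$ the hypothesis of \cite{Ba} is
$g\in H^1(\T,V_{s_0})$ with $s_0>2$. So we need less regularity in space and
more in time.
\end{remark}

\begin{remark}
(The solutions). Since $p>3/2$, the solutions are $C^1$ in $(x,t)$ and the
tension $1+\|u\|_1^2$ is $C^1$ in $t$. We do not claim that they are classical.
A bound of order $\e$, as in \cite{Ba}, cannot hold for all frequencies.
Indeed, if $\om l=\lm_j$ and $\hat g_j(l)\neq0$, then projecting \eqref{K} on
$e^{ilt}\varphi_j$ shows that every solution satisfies
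$|\e|\le C\max_t\|u\|_1^3$.
\end{remark}

\subsection{\normalsize Case of radial vibrations of a ball}

\begin{theorem}\label{thm:ball}
\emph{(Case of the ball).} Let $\Omega$ be the ball of radius $\pi$ in $\R^d$,
$d\ge2$, and let $\varphi_j$ be its radial eigenfunctions. Under assumption
\eqref{g}, the conclusions of Theorem \ref{thm:string} hold.
\end{theorem}

Other lengths and radii are obtained by scaling.

\begin{remark}\label{rem:scope}
The only property of the eigenvalues that we use is
\begin{equation}\label{spec}
0<\lm_1<\lm_2<\dots,\qquad \lm_j=j+\beta+O(1/j)
\end{equation}
for some $\beta\in\R$. Their separation is essential to the proof, which does
not apply to periodic boundary conditions or to general forces in dimension
$d\ge2$.
\end{remark}

\subsection{\normalsize Outline of the proof}

We assume \eqref{g} and \eqref{spec} throughout. In Section \ref{sec:action} we
introduce the action with prescribed mean speed and state the reduction lemma,
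which contains all the analytic estimates. In Section \ref{sec:iter} we run the
iteration, and in Section \ref{sec:sol} we pass to the limit. Section
\ref{sec:Cantor} proves the arithmetic facts used in the iteration. Sections
\ref{sec:inv} and \ref{sec:red} prove the reduction lemma, and Section
\ref{sec:proof} concludes.

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, where $C$ depends only on
$p,\om_1,\om_2,g$ and the sequence $(\lm_j)$. We write $X\approx Y$ if
$X\lesssim Y\lesssim X$. The parameter $\eta$ is always small enough, and
$o(\cdot)$ refers to $\eta\to0$, uniformly in all other parameters and indices.

\section{\large The action with prescribed mean speed}\label{sec:action}

For functions of $y\in\T$ we denote by $[f]$ the mean, by $f'$ the derivative
and by $\hat f(k)$ the Fourier coefficients. We put $(f,h)=\re[f\bar h]$ and
$\la k\ra=1+|k|$. For a positive sequence $X$ let
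$|f|_X=\sup_k|\hat f(k)|/X(k)$. Define
\begin{gather*}
\Lambda=\eta^{-4},\qquad \eta_1=\eta\log\Lambda,\qquad
c_*=1/\om,\qquad \nu=c_*^2/8,\\
b(k)=\eta\Big(1+\frac{|k|}{\Lambda}\Big)^{1-p},\qquad
w(k)=\frac{b(k)}{\Lambda+|k|}\,.
\end{gather*}
Both weights decrease in $|k|$, and they change by a bounded factor when
$\Lambda+|k|$ does. Moreover $\sum w(k)\lesssim\eta$ and
$w(k)\le b(k)/\la k\ra$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:conv}
\emph{(Convolutions).} For all integers $h,h',l$,
\begin{align}
\sum_k\frac{b(k+h)\,b(k+h')}{\la k-l\ra}&\lesssim\eta_1\,b(l+h),\label{ca}\\
\sum_k\frac{w(k)}{\la k-h\ra}&\lesssim\frac{\eta_1}{\Lambda+|h|},\label{cb}\\
\sum_k w(h-k)\,\frac{b(k)}{\la k\ra}&\lesssim\eta_1\,w(h).\label{cc}
\end{align}
\end{lemma}

Let $E$ be the Banach space with norm $|\cdot|_w$, and let $E_0$ consist of its
real functions with zero mean. Since $3/2<p<2$ we have
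$H^2\subset E\subset H^1$. Also, using \eqref{cc},
\begin{equation}\label{alg}
\|f\|_\infty\lesssim\eta|f|_w,\qquad |fh|_w\lesssim\eta_1|f|_w|h|_w .
\end{equation}

Given $c>0$ and $n\in E_0$, put
\[
\tau=\om c,\qquad \s_0=\tau[e^{-n}],\qquad \s=\s_0e^n,\qquad m=\s^2 .
\]
Define a diffeomorphism $t=t(y)$ of $\T$ by
\[
t'=\tau/\s=e^{-n}/[e^{-n}],\qquad [t-y]=0 .
\]
We think of $m$ as the tension and of $\s$ as the speed. The mean of $\s$ with
respect to $t$ is $\tau$. For $N\ge0$ and real functions $z_j,\zeta_j\in E$,
$1\le j\le N$, the action is
\begin{gather*}
\mA(c,n,z,\zeta)=\Big[Ht'-\om\sum_{j\le N}\lm_j^{-1}\zeta_jz_j'\Big],\\
H=\frac{m|z|^2+|\zeta|^2}2-\frac{(m-1)^2}4
-\e\sum_{j\le N}\lm_j^{-1}g_j(t)z_j .
\end{gather*}
The variables $z_j$ and $\zeta_j$ stand for $\lm_ju_j$ and $\om\,du_j/dt$. A dot
will denote a variation, never a time derivative.

\begin{lemma}\label{lem:defect}
\emph{(The defect).} Let $(n,z,\zeta)$ be a critical point of $\mA(c,\cdot)$.
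Then, regarded as functions of $t$,
\begin{equation}\label{ham}
\om\frac{dz_j}{dt}=\lm_j\zeta_j,\qquad
\om\frac{d\zeta_j}{dt}=-\lm_jmz_j+\e g_j,\qquad
m=1+|z|^2-\frac{\partial_c\mA}{\om\s}\,.
\end{equation}
\end{lemma}

\begin{proof}
The first two equations express stationarity in $\zeta$ and $z$. They imply
$H'=H_tt'+H_mm'$. Now vary $(c,n)$, keeping $z(y)$ and $\zeta(y)$ fixed. After
an integration by parts,
\[
\dot\mA=[H_m\dot m\,t'+H_t\,\dot t\,t'+H\dot t']=[H_m(t'\dot m-m'\dot t)] .
\]
From $\s t'=\tau$ we get $t'\dot m-m'\dot t=2\s(\dot\tau-(\s\dot t)')$. Hence
\[
\dot\mA=[\Theta(\dot\tau-(\s\dot t)')],\qquad \Theta:=\s(1+|z|^2-m).
\]
Every smooth $\psi$ with zero mean equals $\dot t$ for some $\dot n\in E_0$,
namely $\dot n=-\psi'/t'+\text{const}$. Stationarity in $n$ therefore says that
$\s\Theta'$ is constant. By periodicity $\Theta$ is constant. Varying $c$ alone
gives $\dot t=0$, so $\partial_c\mA=\om\Theta$.
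\end{proof}

A \emph{configuration} consists of a compact interval
$J\subset[c_*-\eta,c_*+\eta]$, a number $N\ge0$, a set $S$ of indices $j\le N$,
and integers $l_j$, $j\le N$, subject to the following conditions. With
$d_j=d_j(c):=c-l_j/\lm_j$, for all $c\in J$ and $j\le N$,
\begin{gather}
|c\lm_j-l_j|\le2/3,\label{C1}\\
|d_j|\le2w(j)\ \text{ if } j\in S,\qquad
|d_j|\ge\sqrt\eta\,w(j)\ \text{ if } j\notin S,\label{C2}\\
\sum_{j\in S}b(j)\le\eta^{-5/2}.\label{C3}
\end{gather}
A second configuration, marked by a tilde, \emph{extends} the first if
$\tilde J\subset J$, $\tilde N\ge N$, $\tilde S\cap[1,N]=S$ and
$\tilde l_j=l_j$ for $j\le N$. We write $d^-=\max\{-d,0\}$.

\begin{lemma}\label{lem:red}
\emph{(Reduction).} There are $\alpha>0$ and $K\approx\eta^{-3}$ such that, for
$|\e|\le\eta^\alpha$, each configuration determines a Lipschitz function
$V:J\to\R$ with the following properties. Shrinking $J$ only restricts $V$.
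\begin{itemize}
\item[(i)] The function $V(c)-Kc^2/2$ is concave.
\item[(ii)] If $V$ is differentiable at an interior point $c$, then
$\mA(c,\cdot)$ has a critical point with $\partial_c\mA=V'(c)$,
$|n|_w\lesssim1$ and
\[
\|z_j\|_\infty^2+\|\zeta_j\|_\infty^2\lesssim
w(j)\mathbf 1_{j\in S}+\eta^{10}j^{1-3p}.
\]
\item[(iii)] If $N=0$, then $V(c)=-(\om^2c^2-1)^2/4$. For every configuration
and every extension of it we have, on $\tilde J$,
\[
|\tilde V-V-M|\lesssim\eta_1\sum_{j\in\tilde S\setminus S}w(j)^2
+\eta^{10}\la N\ra^{2-3p},\qquad
M:=-\frac1{4\nu}\sum_{j\in\tilde S\setminus S}(d_j^-)^2 .
\]
\end{itemize}
\end{lemma}

The proof is in Sections \ref{sec:inv} and \ref{sec:red}. By Lemma
\ref{lem:defect}, our task is to drive $V'$ to zero.

\section{\large The iteration scheme}\label{sec:iter}

Fix $\rho=\rho(p)$ so large that $\rho^{p-2}\le10^{-3}$ and
$R:=\rho^{p/2}\ge100$. Put $\kappa=1/(200R)$ and, for $i\ge0$,
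\begin{gather*}
N_i=\rho^i\Lambda,\qquad b_i=\eta\rho^{i(1-p)},\qquad w_i=b_i/N_i,\\
\delta_i=\sqrt\eta\,w_i/4,\qquad r_i=10^{-5}b_i^2/\nu,\qquad
Q_i=100\,\delta_i^{-1/2}.
\end{gather*}
Here $\delta_i$ will be the length of the interval and $r_i$ the size of the
defect. We have
\begin{equation}\label{ratios}
N_ib_i\ge\eta^{-3},\qquad \delta_{i+1}=\delta_i/R^2,\qquad
r_i/R^2=\rho^{p-2}r_{i+1},\qquad r_{i+1}\le r_i/2 .
\end{equation}
Let $I_0=\{j\le N_0\}$ and $I_i=\{N_{i-1}<j\le N_i\}$ for $i\geq1$. For
$j\in I_i$ we have $b(j)\approx b_i$, $w(j)\approx w_i$ and
$\delta_i\le\sqrt\eta\,w(j)$. Define
\[
\mD_i=\{c:\ |qc-a|>1/Q_i\ \text{ for all } a,q\in\Z \text{ with }
1\le q\le\kappa Q_i\}.
\]
The next two lemmas are proved in Section \ref{sec:Cantor}.

\begin{lemma}\label{lem:count}
\emph{(Counting).} Let $c\in\mD_i$, $c\approx1$, and fix $C_1>0$.
\begin{itemize}
\item[(a)] The number of $j\in I_{i+1}$ with
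$\operatorname{dist}(c\lm_j,\Z)\le C_1b_i$ is $O(N_ib_i)$. If $i=0$, the same
holds for $j\in I_0$.
\item[(b)] At least $N_ib_i/80$ indices $j\in(N_i,2N_i]$ satisfy
$-c\lm_j\in[b_i/40,b_i/20]+\Z$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:int}
\emph{(Choice of intervals).}
\begin{itemize}
\item[(a)] Every interval of length $\approx\eta^2$ contains a closed interval
of length $3\delta_0$ lying in $\mD_0$.
\item[(b)] If $J\subset\mD_i$ is an interval of length $\delta_i$, then
$J\setminus\mD_{i+1}$ is contained in an interval of length $\delta_i/25$.
\end{itemize}
\end{lemma}

A configuration is said to be \emph{of level $i$} if $N=N_i$, the interval $J$
lies in $\mD_i$ and has length $\delta_i$, and
\begin{equation}\label{level}
\#(S\cap I_h)\le C_2N_hb_h\quad(0\le h\le i),\qquad
r_i\le-V'\le2r_i\ \text{ a.e. on }J .
\end{equation}
The constant $C_2$ comes from Lemma \ref{lem:count}(a) and is fixed in the next
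proof.

\begin{lemma}\label{lem:iter}
\emph{(Construction of the configurations).}

\noindent\emph{(First step).} There is a configuration of level $0$.

\noindent\emph{(Induction step).} Every configuration of level $i$ has two
extensions of level $i+1$ whose intervals are disjoint.
\end{lemma}

\begin{proof}
Both steps use the following procedure for reaching level $i$. We start from a
configuration of level $i-1$, or from $N=0$ and $J=[c_*-\eta,c_*+\eta]$ if
$i=0$. Let $J^*\subset J\cap\mD_i$ be a closed interval of length $3\delta_i$
with centre $c^*$. For $j\in I_i$ let $l_j$ be an integer nearest to
$c^*\lm_j$. Call $j$
\[
\text{\emph{compulsory} if }|d_j(c^*)|\le3\sqrt\eta\,w(j),\qquad
\text{\emph{optional} if }-w(j)\le d_j(c^*)<-3\sqrt\eta\,w(j).
\]
We add to $S$ all the compulsory indices and some of the optional ones.

On $J^*$ we have $|d_j(c)-d_j(c^*)|\le\frac32\sqrt\eta\,w(j)$. So \eqref{C1}
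and \eqref{C2} hold there. An added index satisfies
$\operatorname{dist}(c^*\lm_j,\Z)\le\lm_jw(j)\lesssim b_i$. By Lemma
\ref{lem:count}(a), applied with index $\max\{i-1,0\}$, there are at most
$C_2N_ib_i$ such indices, with $C_2$ independent of $i$ and $\eta$. Condition
\eqref{C3} follows because $p>3/2$ gives
$\sum_hN_hb_h^2\lesssim\eta^2\Lambda=\eta^{-2}$. We thus obtain an extension on
$J^*$.

For this extension $M'=\frac1{2\nu}\sum_{\tilde S\setminus S}d_j^-$. Since
$N_ib_iw_i=b_i^2$ and $N_ib_i\ge\eta^{-3}$, each of the following quantities is
$O(\sqrt\eta\,b_i^2)=o(r_i)$:
\begin{itemize}
\item the total contribution of the compulsory indices to $M'(c^*)$;
\item the contribution of any single optional index to $M'(c^*)$;
\item the oscillation of $M'$ on $J^*$, and the number $K\delta_i$.
\end{itemize}
Moreover, Lemma \ref{lem:red}(iii) gives
\[
|\tilde V-V-M|\lesssim\eta_1b_i^2w_i+\eta^{10}\la N\ra^{2-3p}=o(r_i\delta_i).
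\]
Indeed $r_i\delta_i\approx\sqrt\eta\,b_i^2w_i$. This is $\eta^{15/2}$ for
$i=0$, and it is at least $\eta^{7/2}N_i^{2-3p}$ for all $i$.

Suppose now that our choices ensure
\begin{equation}\label{aim}
\big|V'+M'(c^*)+\tfrac32r_i\big|\le r_i/4\quad\text{a.e. on }J^* .
\end{equation}
By Lemma \ref{lem:red}(i), for a.e.\ $c$ in the middle third of $J^*$,
\[
\frac{\tilde V(c+\delta_i)-\tilde V(c)}{\delta_i}-\frac{K\delta_i}2
\le\tilde V'(c)\le
\frac{\tilde V(c)-\tilde V(c-\delta_i)}{\delta_i}+\frac{K\delta_i}2 .
\]
Up to $o(r_i)$, both difference quotients are averages of $V'+M'(c^*)$. Hence
$r_i\le-\tilde V'\le2r_i$ a.e.\ on the middle third, and the restriction to it
is of level $i$. It remains to achieve \eqref{aim}.

\smallskip
\emph{(First step).} Here $-V'=\om^2c(\om^2c^2-1)$. This function takes values
in $[1.4\,r_0,1.6\,r_0]$ on a subinterval of $J$ of length $\approx\eta^2$.
Choose $J^*$ in it by Lemma \ref{lem:int}(a), and add no optional index. Then
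\eqref{aim} holds.

\smallskip
\emph{(Induction step).} Take a configuration of level $i$. Cut from $J$ a
number $T=\lfloor R^2/3\rfloor\ge R^2/4$ of consecutive intervals of length
$3\delta_{i+1}$. The function $V'-Kc$ is non-increasing, and its total decrease
on $J$ is at most $r_i+K\delta_i\le2r_i$. So it decreases by more than $8r_i/T$
on at most $T/4$ of the intervals. On each of the others, by \eqref{ratios},
the essential oscillation of $V'$ is at most
\[
8r_i/T+3K\delta_{i+1}\le32\rho^{p-2}r_{i+1}+o(r_{i+1})\le r_{i+1}/10 .
\]
By Lemma \ref{lem:int}(b), at most $R^2/75+2\le T/4$ intervals are not
contained in $\mD_{i+1}$. At least two intervals pass both tests. Let $J^*$ be
either of them. There is $\gamma\in[r_i,2r_i]$ such that
$|V'+\gamma|\le r_{i+1}/10$ a.e.\ on $J^*$.

Apply Lemma \ref{lem:count}(b) to $c^*\in\mD_i$. The indices it provides
satisfy $N_i/2\le\lm_j\le3N_i$, hence
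\[
w_i/120\le d_j^-(c^*)\le w_i/10,\qquad w_i/9\le w(j)\le w_i .
\]
They are therefore optional. Together they would contribute at least
$b_i^2/(19200\nu)\ge5r_i$ to $M'(c^*)$. The number $\gamma-\frac32r_{i+1}$ lies
in $[r_i/4,2r_i]$. Adding these indices one at a time, we reach
$M'(c^*)=\gamma-\frac32r_{i+1}+o(r_{i+1})$. This gives \eqref{aim} at level
$i+1$. The middle thirds of the two intervals are disjoint.
\end{proof}

\section{\large The solution}\label{sec:sol}

\begin{lemma}\label{lem:sol}
\emph{(Existence of a solution).} Consider configurations of levels
$0,1,2,\dots$, each extending the previous one, and let $c_\infty$ be the
common point of their intervals $J_i$. Then \eqref{K} has a solution with the
regularity and the bound stated in Theorem \ref{thm:string}, whose mean speed
is $\om c_\infty$.
\end{lemma}

\begin{proof}
Choose interior points $c_i\in J_i$ at which the corresponding function $V$ has
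a derivative of modulus at most $2r_i$. Lemmas \ref{lem:red}(ii) and
\ref{lem:defect} give functions $z^i,\zeta^i,m^i$ of $t$ which solve
\eqref{ham} for $j\le N_i$. We set $z^i_j=\zeta^i_j=0$ for $j>N_i$. By
\eqref{alg} the speed is $1+O(\eta)$, so
\[
m^i=1+|z^i|^2+O(r_i),\qquad \frac1{2\pi}\int_0^{2\pi}\sqrt{m^i}\,dt=\om c_i .
\]
Let $S_\infty$ be the union of the sets $S$. Uniformly in $i$,
\[
\|z^i_j\|_\infty^2+\|\zeta^i_j\|_\infty^2\lesssim
a_j:=w(j)\mathbf 1_{j\in S_\infty}+\eta^{10}j^{1-3p}.
\]
By \eqref{level}, for $1\le s<p$,
\begin{equation}\label{sum}
\sum_jj^{2s-2}a_j\lesssim\sum_hN_h^{2s-2}b_h^2+\eta^{10}\sum_jj^{2s-1-3p}
<\infty ,
\end{equation}
and for $s=1$ the right-hand side is $O(\eta^2)$.

For each fixed $j$, the equations bound $(z^i_j,\zeta^i_j)$ in $C^1(\T)$. Along
a diagonal subsequence every component converges uniformly to a limit
$(z_j,\zeta_j)$. By \eqref{sum}, $m^i\to1+|z|^2$ uniformly. Hence
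$u_j=z_j/\lm_j$ satisfies
\[
\om^2\frac{d^2u_j}{dt^2}+\lm_j^2\Big(1+\sum_k\lm_k^2u_k^2\Big)u_j=\e g_j,
\qquad \om\frac{du_j}{dt}=\zeta_j .
\]
So $u=\sum u_j\varphi_j$ solves \eqref{K}, and its mean speed is
$\om c_\infty$. The regularity and the bound follow from \eqref{sum} and the
equation.
\end{proof}

\section{\large The Cantor set of speeds}\label{sec:Cantor}

\begin{proof}[Proof of Lemma \ref{lem:count}]
By Dirichlet's theorem there is a reduced fraction $a/q$ with $q\le Q_i$ and
$|qc-a|\le1/Q_i$. Since $c\in\mD_i$, we have $q>\kappa Q_i$. Thus
$q\approx\eta^{-1/4}(N_i/b_i)^{1/2}$. By \eqref{ratios}, both $qb_i$ and
$N_i/q$ tend to infinity as $\eta\to0$, uniformly in $i$.

When $j$ runs through $q$ consecutive integers, the points $cj$ mod $1$ lie
within $1/q$ of the $q$ points of a translate of $q^{-1}\Z/\Z$, one near each.
So an arc of length $\ell\approx b_i$ contains $q\ell+O(1)$ of them. In a range
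of $\approx N_i$ consecutive integers, the proportion of $j$ with $cj+c\beta$
in the arc is therefore $(1+o(1))\ell$.

By \eqref{spec}, $c\lm_j-cj-c\beta=O(1/j)$. This is $o(b_i)$ when $j>N_i$, and
also when $i=0$ and $j>\eta^{-2}$. The indices $j\le\eta^{-2}$ number less than
$N_0b_0=\eta^{-3}$. Both statements follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:int}]
(a) If $q\le\kappa Q_0$, then $\frac32\delta_0\le1/(qQ_0)$, because
$\kappa\le1/20000$. So it suffices to find, in the middle third $I$ of the
given interval, a centre whose distance from every $a/q$ with $q\le\kappa Q_0$
exceeds $2/(qQ_0)$. The excluded centres have measure at most
\[
\sum_{q\le\kappa Q_0}(q|I|+3)\frac4{qQ_0}\le4\kappa|I|+O(Q_0^{-1}\log Q_0).
\]
This is less than $|I|$, since $Q_0\approx\eta^{-11/4}$.

(b) Let $c\in J\setminus\mD_{i+1}$. Then $|qc-a|\le1/Q_{i+1}$ for some $a$ and
some $q\le\kappa Q_{i+1}=\delta_i^{-1/2}/2$. Since $c\in\mD_i$, we have
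$q>\kappa Q_i$. Hence $|c-a/q|\le1/(\kappa RQ_i^2)=\delta_i/50$. Distinct
fractions with denominators at most $\delta_i^{-1/2}/2$ differ by at least
$4\delta_i$. So $a/q$ is the same number for all such $c$.
\end{proof}

\section{\large Inversion of the linear operators}\label{sec:inv}

Fix a configuration, $c\in J$, and $n\in E_0$ with $|n|_w\lesssim1$. Variations
in $n$ are taken in directions with $|\dot n|_w\le1$. Gradients in $n$ refer to
the product $(\cdot,\cdot)$, and their mean is always removed.

Put $\varsigma_j=\s_0$ if $j\le\Lambda$ and $\varsigma_j=\s$ if $j>\Lambda$,
and introduce the complex unknowns
\[
v_j=\sqrt\om\,\big(\varsigma_j^{1/2}z_j-i\varsigma_j^{-1/2}\zeta_j\big)\in E .
\]
Substituting, and using $\s t'=\tau$, we find
\begin{equation}\label{Av}
\mA=\sum_{j\le N}\Big\{\tfrac12(L_jv_j,v_j)-(f_j,v_j)\Big\}-U ,
\end{equation}
where
\begin{gather*}
U=\tfrac14\big(\tau^4[e^{-n}]^3[e^{3n}]-2\tau^2[e^{-n}][e^n]+1\big),\qquad
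f_j=\e\lm_j^{-1}(\om\varsigma_j)^{-1/2}\,t'\,g_j(t),\\
L_j=c+i\lm_j^{-1}\partial_y+W_j,\qquad W_jv=A_jv+B_j\bar v,\\
(A_j,B_j)=\begin{cases}
\big(c(\cosh n-1),\ c\sinh n\big)&\text{if }j\le\Lambda,\\
\big(0,\ -in'/(2\lm_j)\big)&\text{if }j>\Lambda .
\end{cases}
\end{gather*}
The operator $L_j$ is real-linear and symmetric. The gradient in $n$ of
$\frac12(L_jv,v)$, at fixed $v$, is
\begin{equation}\label{Gamma}
\Gamma_j(v)=\begin{cases}
\frac c2\big(\cosh n\,\re v^2+\sinh n\,|v|^2\big)&\text{if }j\le\Lambda,\\
\frac1{4\lm_j}(\im v^2)'=\frac12\re\big(cv^2-vL_jv\big)&\text{if }j>\Lambda .
\end{cases}
\end{equation}
The last identity holds because $B_j$ is purely imaginary. It avoids a loss of
one derivative.

We now fix $j\le N$ and drop it from the notation where possible. Let $l=l_j$
and $\mathbf e=e^{ily}$, and let $\Pi$ be the projection which removes the
harmonic $l$. By \eqref{C1}, $l\ge0$ and $\la l\ra\approx j$. Define
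\[
P(k)=\frac{b(k+l)}{\la k-l\ra},\qquad F(k)=\frac{b(k+l)}{\Lambda+j},\qquad
Y=P+w+\mathbf 1_{k=l},\qquad Z=F+w .
\]
The weights $P,Y$ measure solutions, and $F,Z$ measure right-hand sides. For
fixed $j$, the norms $|\cdot|_P$ and $|\cdot|_Y$ are equivalent to $|\cdot|_w$.
We have $F(l)\approx Z(l)\approx w(j)$ and $P\le(\Lambda+j)F$. By \eqref{ca}
and $b\le\eta$,
\begin{equation}\label{norms}
\textstyle\sum_kY(k)\lesssim1,\qquad \|f\|_\infty\lesssim|f|_Y\le|f|_P,\qquad
\|f\|_{L^2}\lesssim\eta|f|_P .
\end{equation}
(For the first bound we use $\sum_kP(k)\lesssim\eta_1$, which is \eqref{log} in
the Appendix.)

\begin{lemma}\label{lem:inv}
\emph{(Inversion off the resonant harmonic).} The operator $\Pi L\Pi$ is
invertible on the range of $\Pi$. If $G$ denotes its inverse composed with
$\Pi$, then
\begin{equation}\label{G}
|Gf|_P\lesssim|f|_F,\qquad |Gf|_Y\lesssim|f|_Z .
\end{equation}
For each $\xi\in\C$ there is a unique $v^0\in E$ such that $\hat v^0(l)=\xi$
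and $Lv^0=\mu^0\mathbf e$ for some $\mu^0\in\C$. It satisfies
\begin{gather}
\mu^0=d_j\xi+c_*\hat n(2l)\bar\xi+O(\eta_1w(j)|\xi|),\label{mu}\\
|v^0-\xi\mathbf e|_P+|\dot v^0|_P\lesssim|\xi|,\qquad
|\dot\mu^0|\lesssim w(j)|\xi|,\label{v0}\\
|\partial_cv^0|_P\lesssim(\Lambda+j)|\xi|,\qquad
|\partial_c\mu^0|\lesssim|\xi| .\label{v0c}
\end{gather}
\end{lemma}

\begin{proof}
For $j\le\Lambda$ by \eqref{alg}, and for $j>\Lambda$ directly,
\[
|\hat B(k)|\lesssim\frac{b(k)}{\Lambda+j},\qquad
|\hat A(k)|\lesssim\frac{\eta_1b(k)}{\Lambda+j}.
\]
Moreover $A=0$ unless $j\le\Lambda$, in which case $b(k-l)\approx b(k+l)$. The
$k$-th coefficient of $Wq$ is
$\sum_h\big(\hat A(k-h)\hat q(h)+\hat B(k+h)\overline{\hat q(h)}\,\big)$. So
\eqref{ca} gives
\begin{equation}\label{W}
|W(\xi\mathbf e)|_F\lesssim|\xi|,\qquad |Wq|_F\lesssim\eta_1|q|_P,\qquad
|Wq|_Z\lesssim\eta_1|q|_{P+w}.
\end{equation}
For the last bound, note that if $|q|_w\le1$, then $Wq$ has coefficients
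$O(\eta_1b(k)/(\Lambda+j))$. The ratio $b(k)/(\Lambda+j)$ is at most $w(k)$ for
$|k|\le j$, and it is $O(F(k))$ for $|k|>j$. In particular
$|Wv|_Z\lesssim|v|_Y$. The same estimates hold for $\dot W$, and for
$\partial_cW$, which is $W/c$ or $0$.

By \eqref{C1}, $|c-k/\lm_j|\gtrsim\la k-l\ra/j$ for $k\ne l$. So the inverse
$G_0$ of $c+i\lm_j^{-1}\partial_y$ on the range of $\Pi$ satisfies
\[
|G_0f|_P\lesssim|f|_F,\qquad |G_0f|_{P+w}\lesssim|f|_Z .
\]
Here we used that $jw(k)/\la k-l\ra$ is $O(w(k))$ for $|k|\le l/2$ and
$O(P(k))$ otherwise. By \eqref{W} and a Neumann series we get \eqref{G}.

It follows that $v^0=\xi\mathbf e+q$ with $q=-GW(\xi\mathbf e)$, and
$|q|_P\lesssim|\xi|$. Furthermore
\[
\mu^0=d_j\xi+\widehat{Wv^0}(l)
=d_j\xi+\hat A(0)\xi+\hat B(2l)\bar\xi+\widehat{Wq}(l).
\]
In both cases $\hat B(2l)=c_*\hat n(2l)+O(\eta_1w(j))$. For $j>\Lambda$ this
uses $l/\lm_j=c_*+O(\eta)$. Together with \eqref{W}, this proves \eqref{mu}.
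Differentiating $\Pi Lv^0=0$ gives
\[
\dot v^0=-G\dot Wv^0,\qquad \partial_cv^0=-G(q+(\partial_cW)v^0).
\]
These formulas, the expression for $\mu^0$, \eqref{G}, \eqref{W} and
$P\le(\Lambda+j)F$ give \eqref{v0} and \eqref{v0c}.
\end{proof}

For $j\in S$ we have $|c\lm_j-l_j|\lesssim\eta$. By \eqref{spec}, the integers
$l_j$, $j\in S$, are therefore positive and distinct. Define
\begin{gather*}
\mB=\{\xi\in\C^S:\ \nu|\xi_j|^2\le3w(j)\ \ \forall j\in S\},\qquad
n_\xi=\frac{c_*}4\sum_{j\in S}\re(\xi_j^2\mathbf e_j^2),\\
\mN_\xi=\{n\in E_0:\ |n-n_\xi|_w\le\eta^{2/3}\}.
\end{gather*}
For $\xi\in\mB$ we have $|n|_w\lesssim1$ on $\mN_\xi$.

\begin{lemma}\label{lem:full}
\emph{(Inversion outside $S$).} If $\xi\in\mB$, $n\in\mN_\xi$ and $j\notin S$,
then $L_j$ is invertible and $|L_j^{-1}f|_Y\lesssim\eta^{-1/2}|f|_Z$.
\end{lemma}

\begin{proof}
Let $v^0(\chi)$ and $\mu^0(\chi)$ be given by Lemma \ref{lem:inv} with datum
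$\chi\in\C$. We claim that $|\mu^0(\chi)|\ge\frac12\sqrt\eta\,w(j)|\chi|$.

If $\hat n_\xi(2l_j)=0$, then $|\hat n(2l_j)|\lesssim\eta^{2/3}w(j)$, and the
claim follows from \eqref{mu} and \eqref{C2}. Otherwise $l_j=l_h$ for some
$h\in S$. Then $|c\lm_j-l_j|\ge c|\lm_j-\lm_h|-O(\eta)\gtrsim1$. Thus
$|d_j|\gtrsim1/j\ge w(j)/\eta$, while $\mu^0(\chi)-d_j\chi=O(w(j)|\chi|)$. The
claim follows again.

The equation $Lv=f$ is equivalent to $v=Gf+v^0(\chi)$ with
$\mu^0(\chi)=\hat f(l)-\widehat{WGf}(l)$. The right-hand side is
$O(w(j)|f|_Z)$, which proves the lemma.
\end{proof}

\section{\large The reduced action}\label{sec:red}

Let $\xi\in\mB$ and $n\in\mN_\xi$. For $j\in S$ let $v_j^0$ be given by Lemma
\ref{lem:inv} with datum $\xi_j$, and put $R_j=G_j$. For $j\notin S$ put
$v_j^0=0$ and $R_j=L_j^{-1}$. Then
\[
v_j=v_j^0+v_j^1,\qquad v_j^1:=R_jf_j,
\]
is the unique critical point in $v$ of \eqref{Av} under the constraints
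$\hat v_j(l_j)=\xi_j$, $j\in S$. Let $\Psi(c,n,\xi)$ be the critical value. We
write $\partial_{\xi_j}$ for the real gradient on $\C=\R^2$.

\begin{lemma}\label{lem:Psi}
\emph{(Derivatives of the critical value).} There is $\alpha>0$ such that, for
$|\e|\le\eta^\alpha$,
\begin{gather}
\nabla_n\Psi=2(n_\xi-n)+\mR,\qquad |\mR|_w+|\dot\mR|_w\lesssim\eta_1,
\label{P1}\\
|\partial_c^2\Psi|+\|\partial_c\nabla_n\Psi\|_{L^2}\lesssim\eta^{-3/2},
\label{P2}\\
\partial_{\xi_j}\Psi=d_j\xi_j+c_*\hat n(2l_j)\bar\xi_j+O(\eta_1w(j)^{3/2}),
\label{P3}\\
\|f_j\|_\infty^2+\|v_j^1\|_\infty^2\lesssim\eta^{10}j^{1-3p}.\label{P4}
\end{gather}
\end{lemma}

\begin{proof}
The constraints do not depend on $(c,n)$. By stationarity,
\begin{align*}
\nabla_n\Psi&=\sum_j\big\{\Gamma_j(v_j)-\nabla_n(f_j,v_j)\big\}-\nabla_nU,\\
\partial_c\Psi&=\sum_j\big\{\tfrac12((\partial_cL_j)v_j,v_j)
-(\partial_cf_j,v_j)\big\}-\partial_cU ,
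\end{align*}
where $\nabla_n(f_j,v_j)$ is taken at fixed $v_j$. Also, $\partial_{\xi_j}\Psi$
is the $l_j$-th coefficient of $L_jv_j-f_j$.

\smallskip
\emph{(The term $U$).} Up to a constant, $\nabla_nU$ equals
\[
\tfrac34\tau^4\big([e^{-n}]^3e^{3n}-[e^{-n}]^2[e^{3n}]e^{-n}\big)
-\tfrac12\tau^2\big([e^{-n}]e^n-[e^n]e^{-n}\big).
\]
Its part linear in $n$ is $(3\tau^4-\tau^2)n$, and $\tau=1+O(\eta)$. By
\eqref{alg}, $\nabla_nU-2n$ and its variation have $w$-norm $O(\eta_1)$. The
contribution of $U$ to \eqref{P2} is $O(1)$.

\smallskip
\emph{(The terms without force).} Let $|q|_P,|\tilde q|_P\le1$. Then the $k$-th
coefficients of $\mathbf eq$ and of $q\tilde q$ are
\begin{equation}\label{prod}
O\big(b(k)/\la k-2l\ra\big).
\end{equation}
For $\mathbf eq$ this is the definition of $P$. For $q\tilde q$, one of
$\la h-l\ra$ and $\la k-h-l\ra$ is at least $\la k-2l\ra/2$. So by symmetry and
\eqref{ca},
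\[
\sum_hP(h)P(k-h)\lesssim\frac1{\la k-2l\ra}
\sum_h\frac{b(h-k-l)\,b(h+l)}{\la h-l\ra}
\lesssim\frac{\eta_1b(k)}{\la k-2l\ra}\,.
\]
By \eqref{mu}, \eqref{v0} and $|\mu_j^0|\lesssim w(j)|\xi_j|$, the functions
$(v_j^0)^2-\xi_j^2\mathbf e_j^2$ and $v_j^0L_jv_j^0$, and their variations,
have coefficients bounded by $|\xi_j|^2$ times \eqref{prod}. The $l_j$,
$j\in S$, are distinct and $|\xi_j|^2\lesssim w(2l_j)$. So \eqref{cb} gives
\[
\sum_{j\in S}|\xi_j|^2\frac{b(k)}{\la k-2l_j\ra}
\lesssim\frac{\eta_1b(k)}{\Lambda+|k|}=\eta_1w(k).
\]

For $j\le\Lambda$ we must also handle the hyperbolic functions in
\eqref{Gamma}. By \eqref{alg}, replacing $\cosh n$ by $1$ costs $O(\eta_1)$,
since $\sum_{j\le\Lambda}(v_j^0)^2$ has $w$-norm $O(1)$. Next, for
$j\le\Lambda$ the function $\bar{\mathbf e}q$ has coefficients
$O(b(k)/\la k\ra)$. This class is closed under products, by the argument above
with $l=0$. So $|v_j^0|^2$ and its variation have coefficients
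$O\big(|\xi_j|^2(\mathbf 1_{k=0}+b(k)/\la k\ra)\big)$. By \eqref{cc},
$\sinh n\,|v_j^0|^2$ and its variation have $w$-norm $O(|\xi_j|^2)$, and the
sum over $j$ is $O(\eta)$.

Since $c=c_*+O(\eta)$, we conclude that $\sum_j\Gamma_j(v_j^0)-2n_\xi$ and its
variation have $w$-norm $O(\eta_1)$.

By \eqref{norms}, \eqref{v0} and \eqref{v0c},
\[
\|v_j^0\|_\infty\lesssim|\xi_j|,\qquad
\|\partial_cv_j^0\|_{L^2}\lesssim\eta(\Lambda+j)|\xi_j|,\qquad
|\partial_c\mu_j^0|\lesssim|\xi_j| .
\]
So the index $j\in S$ contributes $O(w(j)+\eta b(j))$ to \eqref{P2}. By
\eqref{C3} the total is $O(\eta^{-3/2})$. Together with \eqref{mu}, this proves
the lemma for $\e=0$.

\smallskip
\emph{(The terms containing the force).} Write $X\prec X'$ if
$X\lesssim\eta^{-C}X'$ for a constant $C$ independent of $j$ and of the
configuration. Put
\[
\phi_j=|\e|\,j^{(1-3p)/2}\le|\e|\,j^{-2}.
\]
Since $j^{-p}\prec w(j)\prec j^{-p}$, we have $\phi_j\prec|\e|\,w(j)^{1/2}$.

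The map $n\mapsto t-y$ is smooth from $E_0$ to $H^2$. The substitution
$\psi\mapsto h(y+\psi)$ is of class $C^r$ on $H^2(\T)$ when $h\in C^{r+2}(\T)$,
with bounds polynomial in $\|\psi\|_{H^2}$. The embeddings
$H^2\subset E\subset H^1$ have norms $\prec1$. Hence, by \eqref{g}, $f_j$ and
its first two derivatives in $(c,n)$ have $w$-norm $\prec\phi_j$. Let $f_j^*$
be defined like $f_j$, with $dg_j/dt$ in place of $g_j$. Then $f_j^*$ and its
first derivatives satisfy the same bound. We have
\[
\dot f_j=f_j\Big(\frac{\dot t'}{t'}-\frac{\dot\varsigma_j}{2\varsigma_j}\Big)
+f_j^*\,\dot t,\qquad
\frac{\dot t'}{t'}=[t'\dot n]-\dot n,\qquad
\frac{\dot\s_0}{\s_0}=-[t'\dot n],\qquad [\dot t]=0 .
\]
So $\nabla_n(f_j,v)$ is obtained from $f_j\re v$ and $f_j^*\re v$ by taking
means, taking primitives of the parts with zero mean, and multiplying by $t'$.
These operations do not depend on $c$. They and their variations have norm
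$\prec1$ on $E$ and on $L^2$.

By Lemmas \ref{lem:inv} and \ref{lem:full}, both $v_j^1$ and
$\dot v_j^1=R_j(\dot f_j-\dot W_jv_j^1)$ have $Y$-norm $\prec\phi_j$. Moreover
$L_jv_j^1=f_j+\mu_j^1\mathbf e_j$. Here $\mu_j^1=0$ for $j\notin S$, and
$\mu_j^1$ is the $l_j$-th coefficient of $W_jv_j^1-f_j$ for $j\in S$. Thus
\begin{equation}\label{mu1}
|\mu_j^1|+|\dot\mu_j^1|\prec w(j)\phi_j\prec|\e|\,w(j)^{3/2}.
\end{equation}
Consequently $f_j,f_j^*,v_j^1,L_jv_j^1$ and their variations have $Y$-norm
$\prec\phi_j$. The functions $v_j^0,L_jv_j^0$ and their variations have
$Y$-norm $O(w(j)^{1/2})$.

Next, $Y(k)\lesssim w(k)/w(j)$ for all $k$. Indeed, $w(k)\gtrsim w(j)$ for
$|k|\le2l+\Lambda$, and $P(k)\approx w(k)$ for larger $|k|$. In a convolution
evaluated at $k$, one of the two frequencies has modulus at least $|k|/2$.
Using $\sum Y\lesssim1$, we get
\[
|h\tilde h|_w\lesssim|h|_Y|\tilde h|_Y/w(j),
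\]
and the same holds with either factor conjugated. Each term of $\nabla_n\Psi$
that involves the force is built from such a product, with one factor of size
$\prec\phi_j$ and the other of size $\prec w(j)^{1/2}$. Since $p<2$, the total
contribution of these terms to \eqref{P1} is
\[
\prec\sum_j\phi_jw(j)^{-1/2}\prec|\e|\sum_jj^{p/2-2}\prec|\e| .
\]

Finally, $\partial_cv_j^1=R_j\big(\partial_cf_j-v_j^1-(\partial_cW_j)v_j^1\big)$.
We have $P\le(\Lambda+j)F$ and $\mathbf 1_{k=l}\lesssim Z/w(j)$, and $v_j^1$
has no harmonic $l_j$ when $j\in S$. Therefore
\[
|\partial_cv_j^1|_Y\prec j\phi_j,\quad|\partial_c\mu_j^1|\prec\phi_j
\quad(j\in S),\qquad
|\partial_cv_j^1|_Y\prec\phi_j/w(j)\quad(j\notin S).
\]
By \eqref{norms} and \eqref{v0c}, the contribution of the force to \eqref{P2} is
\[
\prec\sum_{j\in S}j\,\phi_jw(j)^{1/2}+\sum_{j\notin S}\frac{\phi_j^2}{w(j)}
\prec|\e|\sum_j\big(j^{-1-p/2}+j^{p-4}\big)\prec|\e| .
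\]
We choose $\alpha$ so large that all the factors $\eta^{-C}|\e|$ met above are
at most $\eta^{10}$. This proves \eqref{P1}, \eqref{P2} and \eqref{P4}. Since
$\partial_{\xi_j}\Psi=\mu_j^0+\mu_j^1$, estimate \eqref{P3} follows from
\eqref{mu} and \eqref{mu1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:red}]
By \eqref{P1}, the map $n\mapsto n_\xi+\mR/2$ is a contraction of $\mN_\xi$.
Its fixed point $n(c,\xi)$ is a critical point of $\Psi(c,\cdot,\xi)$ and
satisfies $|n(c,\xi)-n_\xi|_w\lesssim\eta_1$. By the implicit function theorem
it is of class $C^1$.

The Hessian of $\Psi$ in $n$ is $-2+\mathcal T$, where $\mathcal T$ is symmetric
and has norm at most $1$ on $E_0$. Then $\mathcal T$ also has norm at most $1$
in $L^2$, by an argument of Krein and Lax \cite{La}. Namely, iterating
$\|\mathcal Th\|_{L^2}^2\le\|h\|_{L^2}\|\mathcal T^2h\|_{L^2}$ gives, for
$0\ne h\in E_0$,
\[
\frac{\|\mathcal Th\|_{L^2}}{\|h\|_{L^2}}\le
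\Big(\frac{\|\mathcal T^{2^r}h\|_{L^2}}{\|h\|_{L^2}}\Big)^{2^{-r}}
\le\Big(\frac{C|h|_w}{\|h\|_{L^2}}\Big)^{2^{-r}}\longrightarrow1
\quad(r\to\infty).
\]
So $\Psi$ is concave on $\mN_\xi$, and
\begin{equation}\label{max}
\Phi(c,\xi):=\Psi(c,n(c,\xi),\xi)=\max_{n\in\mN_\xi}\Psi(c,n,\xi).
\end{equation}
With $h=\partial_c\nabla_n\Psi$, estimate \eqref{P2} gives
\begin{equation}\label{cc2}
\partial_c^2\Phi=\partial_c^2\Psi+\big(h,(2-\mathcal T)^{-1}h\big)
\le K:=C\eta^{-3}.
\end{equation}
Since $\hat n_\xi(2l_j)=c_*\xi_j^2/8$ for $j\in S$, estimate \eqref{P3} gives
\begin{equation}\label{grad}
\partial_{\xi_j}\Phi=(d_j+\nu|\xi_j|^2)\xi_j+O(\eta_1w(j)^{3/2})
\quad\text{on }J\times\mB .
\end{equation}
We define
\[
V(c)=\min_{\xi\in\mB}\Phi(c,\xi).
\]
This function is Lipschitz, since $\Phi$ is $C^1$ on the compact set
$J\times\mB$.

(i) By \eqref{cc2}, $V-Kc^2/2$ is a minimum of concave functions.

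(ii) If $\nu|\xi_j|^2=3w(j)$, then $d_j+\nu|\xi_j|^2\ge w(j)$ by \eqref{C2}. By
\eqref{grad}, the radial derivative of $\Phi$ in $\xi_j$ is then positive. So
every minimiser $\xi$ is interior to $\mB$. It yields a critical point of
\eqref{Av} in $(n,v)$, hence a critical point of $\mA$ in $(n,z,\zeta)$. The
function $\Phi(\cdot,\xi)$ touches $V$ from above at $c$. Hence
$V'(c)=\partial_c\Phi=\partial_c\mA$, and at a critical point the last
derivative is the same in both sets of variables. The bounds follow from
\eqref{v0} and \eqref{P4}.

(iii) If $N=0$, the critical point is $n=0$, and $V=-U(c,0)$. Now consider an
extension, and write its variables as $(\xi,\xi')$, where $\xi'$ is indexed by
$\tilde S\setminus S$. When $\xi'=0$, the set $\mN_\xi$ is unchanged and
\[
\tilde\Psi-\Psi=-\frac12\sum_{N<j\le\tilde N}(f_j,v_j^1).
\]
By \eqref{P4} and \eqref{max},
$\tilde\Phi(c,\xi,0)-\Phi(c,\xi)=O(\eta^{10}\la N\ra^{2-3p})$. Integrating
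\eqref{grad} along the segment from $(\xi,0)$ to $(\xi,\xi')$ gives
\[
\tilde\Phi(c,\xi,\xi')-\tilde\Phi(c,\xi,0)=\sum_{j\in\tilde S\setminus S}
\Big\{\frac{d_j}2|\xi_j'|^2+\frac\nu4|\xi_j'|^4+O(\eta_1w(j)^2)\Big\}.
\]
The polynomial in the $j$-th term has minimum $-(d_j^-)^2/(4\nu)$. The minimum
is attained where $\nu|\xi'_j|^2=d_j^-\le2w(j)$, which is an allowed value.
Minimising over $(\xi,\xi')$ proves (iii).
\end{proof}

\section{\large Proof of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:string}]
Condition \eqref{spec} holds with $\beta=0$. Take $\alpha$ from Lemma
\ref{lem:red}, and take $\eta_0$ so small that all the lemmas apply for
$\eta\le\eta_0$ and $\om\in[\om_1,\om_2]$. Lemma \ref{lem:iter} produces an
infinite binary tree of configurations. By Lemma \ref{lem:sol}, each branch
gives a solution with mean speed $\om c_\infty$. Two different branches
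eventually have disjoint intervals, so their mean speeds are different.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
The numbers $\pi\lm_j$ are the positive zeros of the Bessel function
$J_{d/2-1}$. By McMahon's expansion \cite[\S15.53]{Wa},
$\lm_j=j+(d-3)/4+O(1/j)$. So \eqref{spec} holds, and the previous proof
applies.
\end{proof}

\section{\large Appendix}

\begin{proof}[Proof of Lemma \ref{lem:conv}]
Separating the terms with $|k+h|\ge|k|$ from the others, we have, uniformly in
$h$,
\begin{equation}\label{log}
\sum_k\frac{b(k+h)}{\la k\ra}\le2\sum_k\frac{b(k)}{\la k\ra}\lesssim\eta_1 .
\end{equation}
Since $p<2$, we also have $\sum_{|k|\le D}b(k)\lesssim\la D\ra b(D)$.

For \eqref{ca}, let $D=|l+h|$. In the terms with $|k+h|\ge D/2$ we have
$b(k+h)\lesssim b(D)$, and we apply \eqref{log}. In the other terms
$|k-l|\ge D/2$, so their sum is
$\lesssim\eta\la D\ra^{-1}\sum_{|k|\le D}b(k)\lesssim\eta\,b(D)$.

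For \eqref{cb}, if $|h|\le\Lambda$ or $|k|\ge|h|/2$, then
$w(k)\lesssim b(k)/(\Lambda+|h|)$, and we apply \eqref{log}. In the other terms
$\la k-h\ra\gtrsim\Lambda+|h|$, and we use $\sum w\lesssim\eta$.

For \eqref{cc}, if $|h|\le\Lambda$ or $|h-k|\ge|h|/2$, then
$w(h-k)\lesssim w(h)$, and we apply \eqref{log}. In the other terms
$|k|\ge|h|/2\ge\Lambda/2$, so $b(k)/\la k\ra\lesssim w(h)$, and we use
$\sum w\lesssim\eta$ again.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AP} A. Arosio, S. Panizzi, \textit{On the well-posedness of the
Kirchhoff string}, Trans. Amer. Math. Soc. \textbf{348} (1996), 305--330.

\bibitem{Ba} P. Baldi, \textit{Periodic solutions of forced Kirchhoff
equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{8} (2009),
117--141; arXiv:math/0701394.

\bibitem{BH} P. Baldi, E. Haus, \textit{On the existence time for the Kirchhoff
equation with periodic boundary conditions}, Nonlinearity \textbf{33} (2020),
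196--223.

\bibitem{Be} S.N. Bernstein, \textit{Sur une classe d'\'equations
fonctionnelles aux d\'eriv\'ees partielles}, Izv. Akad. Nauk SSSR Ser. Mat.
\textbf{4} (1940), 17--26.

\bibitem{BB} M. Berti, P. Bolle, \textit{Cantor families of periodic solutions
for wave equations via a variational principle}, Adv. Math. \textbf{217}
(2008), 1671--1727.

\bibitem{CGZ} Y. Chen, J. Geng, G. Zhou, \textit{Linearly stable KAM tori for
one dimensional forced Kirchhoff equations under periodic boundary conditions},
arXiv:2509.04861.

\bibitem{CM} L. Corsi, R. Montalto, \textit{Quasi-periodic solutions for the
forced Kirchhoff equation on $\T^d$}, Nonlinearity \textbf{31} (2018),
5075--5109.

\bibitem{CW} W. Craig, C.E. Wayne, \textit{Newton's method and periodic
solutions of nonlinear wave equations}, Comm. Pure Appl. Math. \textbf{46}
(1993), 1409--1498.

\bibitem{K} G. Kirchhoff, \textit{Vorlesungen \"uber mathematische Physik:
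Mechanik}, Teubner, Leipzig, 1876.

\bibitem{La} P.D. Lax, \textit{Symmetrizable linear transformations}, Comm.
Pure Appl. Math. \textbf{7} (1954), 633--647.

\bibitem{Mo} R. Montalto, \textit{Quasi-periodic solutions of forced Kirchhoff
equation}, NoDEA Nonlinear Differential Equations Appl. \textbf{24} (2017),
Art. 9.

\bibitem{Na} J. Nash, \textit{$C^1$ isometric imbeddings}, Ann. of Math.
\textbf{60} (1954), 383--396.

\bibitem{Sc} W.M. Schmidt, \textit{On badly approximable numbers and certain
games}, Trans. Amer. Math. Soc. \textbf{123} (1966), 178--199.

\bibitem{St} M. Struwe, \textit{The existence of surfaces of constant mean
curvature with free boundaries}, Acta Math. \textbf{160} (1988), 19--64.

\bibitem{Wa} G.N. Watson, \textit{A treatise on the theory of Bessel
functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}}

\end{document}
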